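\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{\alph*)},itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{results}[theorem]{Results}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\PT}{\mathsf{P}}
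\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\Me}[1]{{\textstyle\bigwedge_{#1}}}
\newcommand{\Jo}[1]{{\textstyle\bigvee_{\!#1}}}
\DeclareMathOperator{\Gr}{L}
\DeclareMathOperator{\SAT}{SAT}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\spn}{span}

\title{A Complexity Trichotomy for\\ Syntactically Restricted Quantum Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrmann and Ziegler proved that strong and weak satisfiability of quantum logic
terms over $\IR^d$ and $\IC^d$, for fixed $d\geq3$, are complete for the
existential theory of the reals, $\ER$. They asked whether this persists for
joins of terms in conjunctive normal form (CNF).

We determine the complexity of both problems for every pattern of alternating
meets and joins, with arbitrary bounds on the fan-in of each layer, in every
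fixed dimension $d\geq2$. Each case is in $\PT$, $\NP$--complete, or
$\ER$--complete. The criterion is explicit and is the same over $\IR$ and $\IC$.

In particular, strong satisfiability of a join of just two 2-CNFs is
$\ER$--complete for $d\geq4$, and undecidable in indefinite finite dimension.
For $d=3$ two CNFs give an $\NP$--complete problem and three give an
$\ER$--complete one.
\end{abstract}

\section{Introduction}

In the logic of \textsc{Birkhoff} and \textsc{von Neumann} \cite{BvN},
propositions are subspaces of a Hilbert space. The distributive law fails, and
with it the Boolean normal forms. Which shapes of terms are easy to satisfy, and
which are hard, therefore has to be determined anew. We first fix the language.

\begin{definition}
Unless stated otherwise, $\IF$ is $\IR$ or $\IC$, and $\cH\neq\{0\}$ is a
finite-dimensional $\IF$-vector space with a scalar product, linear in the right
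argument. The set $\Gr(\cH)$ of its subspaces is ordered by inclusion and carries
the operations
\[ x\wedge y=x\cap y,\qquad x\vee y=x+y,\qquad \neg x=x^\perp . \]
Its bounds are $\Zero=\{0\}$ and $\One=\cH$. A \textsf{point} is a subspace of
dimension one. A term is \textsf{strongly satisfiable} in $\cH$ if it evaluates
to $\One$ under some assignment in $\Gr(\cH)$, and \textsf{weakly satisfiable} if
it takes some value other than $\Zero$.
\end{definition}

\begin{definition}
\begin{enumerate}
\item A \textsf{type} is a finite word in which symbols $\Me a$ and $\Jo b$
alternate, with subscripts from $\{2,3,\ldots,\infty\}$. The terms of the empty
type are the \textsf{literals} $x$ and $\neg x$. A term of type $\Me a\cQ$ is a
meet of finitely many, at least one and at most $a$, terms of type $\cQ$;
dually for $\Jo b\cQ$. Terms are presented as layered trees.
\item $\SAT_d(\cQ)$ and $\sat_d(\cQ)$ denote the strong and the weak
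satisfiability problem in $\IF^d$ for terms of type $\cQ$. Both $d$ and $\cQ$ are
fixed.
\item $\cQ$ \textsf{contains} $\cQ'$ if $\cQ'$ arises from $\cQ$ by deleting
symbols, merging neighbours of the same kind (subscripts multiply), and lowering
subscripts. Hardness then passes from $\cQ'$ to $\cQ$.
\item A type is \textsf{flat} if $\Me\infty$ occurs at most as its last symbol.
\end{enumerate}
\end{definition}

\begin{example}
A \textsf{clause} is a join of literals. The terms of type $\Me\infty\Jo k$ are
the $k$-CNFs, and those of type $\Jo2\Me\infty\Jo2$ are the joins of two 2-CNFs.
In the Boolean case $d=1$, both $\Jo2\Me\infty\Jo2$ and $\Me\infty\Jo2\Me2$ are
decided in polynomial time by the algorithm for \textsf{2SAT}.
\end{example}

\subsection{Computation over the Reals}

A \textsf{basic system} is a finite set of equations of the forms $X=1$, $X+Y=Z$,
and $XY=Z$. Any system of ring equations becomes basic once negative summands are
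moved to the other side and all subterms receive names. The class $\ER$ consists
of the problems that are polynomial-time many-one reducible to the solvability of
basic systems over $\IR$; see \cite{SCM}. It contains $\NP$, and in the
Blum-Shub-Smale notation of \cite{HZ} it is $\operatorname{BP}(\mathcal{NP}^0_\IR)$.
We use two results of real algebraic geometry \cite{Renegar,BPR}.

\begin{fact}\label{f:real}
\begin{enumerate}
\item For a fixed number of variables, real solvability of a system of polynomial
equations and inequations with integer coefficients, given in dense form, is
decidable in polynomial time.
\item There is a constant $C$ such that every existential formula $\Phi(T)$ of
length $L\geq2$ in the language of ordered rings, with one free variable, has
constant truth value on the real numbers $T\geq2^{2^{L^C}}$.
\end{enumerate}
\end{fact}
Item b) combines Cauchy's root bound with the singly exponential bound on the bit
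length of the coefficients produced by quantifier elimination
\cite[Theorem~14.16]{BPR}.

\subsection{Overview: Earlier Work, Results, and Methods}

Our starting point is the following theorem of \textsc{Herrmann} and
\textsc{Ziegler} \cite{HZ}.

\begin{fact}\label{f:HZ}
\begin{enumerate}
\item Strong and weak satisfiability of arbitrary terms in $\IF^d$ are
$\NP$--complete for $d=2$, and $\ER$--complete for every fixed $d\geq3$.
\item $\SAT_d(\Me\infty\Jo\infty)$ is in $\PT$ for $d\geq2$, whereas
$\SAT_d(\Me\infty\Jo\infty\Me\infty)$ is $\ER$--complete for $d\geq3$.
\end{enumerate}
\end{fact}

In the subsection \emph{Syntactically Restricted Terms} of the arXiv version,
they ask for the complexity of strong satisfiability for
$\bigvee\bigwedge\bigvee$-terms, and for its dependence on the dimension and the
ground field. We know of no earlier answer. Related work concerns cross product
terms \cite{HSZ}, complemented modular lattices \cite{Herrmann}, and partial
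Boolean algebras \cite{DS}. Strong satisfiability of unrestricted terms is
undecidable in indefinite finite dimension \cite{HTZ} and in infinite dimension
\cite{Fritz}.

\begin{results}
\begin{enumerate}
\item For every type $\cQ$ and every $d\geq2$, each of $\SAT_d(\cQ)$ and
$\sat_d(\cQ)$ is in $\PT$, $\NP$--complete, or $\ER$--complete, according to an
explicit criterion that is the same for $\IR$ and $\IC$
(Theorems~\ref{t:strong} and~\ref{t:weak}).
\item This answers the above question. For $m,k\in\{2,3,\ldots,\infty\}$, strong
satisfiability of joins of $m$ many $k$-CNFs is complete for the following
classes:
\[
\begin{array}{c|ccc}
 & d=2 & d=3 & d\geq4\\ \hline
m=2 & \NP & \NP & \ER\\
m\geq3 & \NP & \ER & \ER
\end{array}
\]
\item Neither problem is always the harder one. Let $d\geq4$. For the type
$\Jo2\Me\infty\Jo2$ the strong problem is $\ER$--complete and the weak one is in
$\PT$. For $\Me\infty\Jo2\Me2$ it is the other way round.
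\item Weak satisfiability can become easy again in high dimension: for the type
$\Me2\Jo2\Me\infty\Jo2$ it is $\ER$--complete for $d=3,4,5$ and in $\PT$ for
$d\geq6$ (Example~\ref{x:threshold}).
\item Joins of two 2-CNFs are hard over every subfield of $\IC$ closed under
conjugation when $d\geq4$, and undecidable in indefinite finite dimension
(Corollaries~\ref{c:fields} and~\ref{c:indef}).
\end{enumerate}
\end{results}

Unless $\NP=\ER$, Item~a) thus lists exactly the types to which the
$\ER$--completeness in Fact~\ref{f:HZ} extends.

As in \cite{HZ}, arithmetic is encoded by the constructions of \textsc{von Staudt}
and \textsc{von Neumann} \cite{vN}. The difficulty is that the clauses available
to us cannot directly say that two variables are comparable or orthogonal. In
dimension at least four we recover orthogonality by projecting from a centre. In
$\IC^3$ we obtain only complex arithmetic with one real parameter, and we show
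that this suffices. The proof of the latter uses the standard tools of critical
points and separating linear forms \cite{BPR}; cmp.\ the coercive minimum in
\cite{Meiburg}. We also borrow the series-parallel networks of lattice terms
(cmp.\ \cite{Haiman}), \textsc{Halmos}' dilation \cite{Halmos}, and
\textsc{Lov\'asz}' exterior algebra method \cite{Lovasz}.

\section{Upper Bounds}

\subsection{Flat Types are in $\PT$}

\begin{proposition}\label{p:flat}
If $\cQ$ is flat, then $\SAT_d(\cQ)$ and $\sat_d(\cQ)$ are in $\PT$.
\end{proposition}
\begin{proof}
A \emph{pruning} of a term keeps at most $d$ arguments of every join. Pruning
never increases the value, and for each assignment some pruning preserves it. So
a term is satisfiable, in either sense, iff one of its prunings is. By flatness,
a pruning is a lattice term of bounded size in a bounded number $N$ of meets of
literals. In particular there are only polynomially many prunings.

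Suppose that $x$ and $y$ occur in the same ones among these $N$ meets, and so do
$\neg x$ and $\neg y$. Deleting $y$ and $\neg y$ does not affect satisfiability:
it can only increase the value, and it has the same effect as assigning $y:=x$.
Hence at most $4^N$ variables need to be kept. Up to renaming and repetitions,
finitely many terms remain, and their answers can be stored in a table.
\end{proof}

\subsection{Strong Satisfiability with Binary Joins is in $\PT$}

The next proof extends the rounding of dimensions used for 2-CNFs in \cite{HZ}.

\begin{proposition}\label{p:binary}
$\SAT_d(\Me\infty\Jo2\Me\infty)$ is in $\PT$.
\end{proposition}
\begin{proof}
Write the input as $\bigwedge_j(A_j\vee B_j)$ with meets of literals $A_j,B_j$,
possibly identical. Let $\Omega$ be the convex cone of real weights $\omega$ on
the literals such that
\[ \omega(\neg\ell)=-\omega(\ell),\qquad
\omega(a)+\omega(b)\geq0\quad\text{for all $j$, all $a$ in $A_j$, and all $b$ in $B_j$.} \]
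Call $\ell$ \emph{balanced} if $\omega(\ell)=0$ throughout $\Omega$. Linear
programming finds the balanced literals.

A strongly satisfying assignment gives the weight $\omega(\ell)=\dim\ell-d/2$ in
$\Omega$, so balanced literals have dimension $d/2$. If both $A_j$ and $B_j$
contain balanced literals, then $A_j$ and $B_j$ are therefore complementary
subspaces of dimension $d/2$. For every such $j$ record the consequences: the
balanced literals in $A_j$ are equal, those in $B_j$ are equal, and the former
differ from the latter. Let $\sim$ be the least equivalence relation on balanced
literals that contains the recorded equalities and is compatible with $\neg$. The
following conditions are then necessary, and can be tested in polynomial time:
\begin{quote}
$d$ is even or no literal is balanced; and $\sim$ identifies neither a pair
recorded as different nor a pair $\ell,\neg\ell$.
\end{quote}

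Conversely, assume them. A generic $\omega\in\Omega$ vanishes only on balanced
literals. Assign $\One$ to literals of positive weight and $\Zero$ to those of
negative weight. For even $d$ put $G_\theta=\{(w,\theta w):w\in\IF^{d/2}\}$, and
assign $G_i$ and $\neg G_i=G_{-1/i}$ to the $i$-th pair of opposite
$\sim$-classes. If one of $A_j,B_j$ has a literal of negative weight, then all
literals of the other have positive weight, so the other is $\One$. In the
remaining case either one of them is $\One$, or they are two distinct subspaces
$G_\theta$. Thus $A_j\vee B_j=\One$ for all $j$.
\end{proof}

\subsection{Networks, and Weak Satisfiability in High Dimension}

\begin{definition}
\begin{enumerate}
\item A \textsf{skeleton} $\sigma$ is a term without negation in which no
variable occurs twice. Its \textsf{network} is a directed multigraph with a
source and a sink: a variable is a single edge, a join is a series composition,
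and a meet is a parallel composition. The \textsf{rank} of $\sigma$ is the number
of vertices minus one.
\item A \textsf{potential} is a map $\phi$ from the vertices to $\cH$. It gives
the edge $e$ from $i$ to $j$ the vector $u_e=\phi(j)-\phi(i)$. Its \textsf{value}
is $\phi(\text{sink})-\phi(\text{source})$.
\item For types $\cP$ in which $\Me\infty$ does not occur, define
$\rho(\cP)\in\{1,2,\ldots,\infty\}$ by
\[ \rho(\text{empty})=1,\qquad \rho(\Jo b\cP)=b\,\rho(\cP),\qquad
\rho(\Me a\cP)=1+a\,(\rho(\cP)-1). \]
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:network}
\begin{enumerate}
\item Substitute subspaces $V_e$ for the variables of $\sigma$. The result
consists of the values of the potentials with $u_e\in V_e$ for all $e$.
\item $\rho(\cP)$ is the supremum of the ranks of the skeletons of type $\cP$.
\item If $\cP$ begins with a meet and $r$ is an integer with
$1\leq r\leq\rho(\cP)$, then some skeleton of type $\cP$ has rank $r$ and is a
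meet of at least two arguments.
\end{enumerate}
\end{lemma}
\begin{proof}
Items a) and b) follow by induction. For c), start from such a meet of rank at
least $r$. Delete variables one at a time, together with operations left without
arguments, until two variables in different arguments of the outer meet remain.
Each step lowers the rank by at most one, and the final rank is one.
\end{proof}

\begin{proposition}\label{p:dilation}
If $d\geq2\rho(\cP)$, then weak satisfiability in $\IF^d$ is in $\PT$ for the
terms obtained by substituting CNFs into skeletons of type $\cP$.
\end{proposition}
\begin{proof}
Let $t$ arise from $\sigma$ by substituting the CNF $t_e$ for the edge $e$. Remove
repetitions within clauses, and drop clauses containing opposite literals. For a
literal $\ell$, let $I(\ell)$ be the set of edges $e$ such that $\ell$ by itself
is a clause of $t_e$. Given a potential, put $A_\ell=\spn\{u_e:e\in I(\ell)\}$. We
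claim that $t$ is weakly satisfiable in $\IF^d$ iff some potential of nonzero
value satisfies
\begin{equation}\label{e:pattern}
u_e\;\perp\;\bigcap_{\ell\in C}A_{\neg\ell}
\qquad\text{for every edge $e$ and every clause $C$ of $t_e$.}
\end{equation}
This condition depends only on $\sigma$ and on the set of pairs
$(e,\{I(\neg\ell):\ell\in C\})$. Since $\rho(\cP)$ is finite, these data range
over a finite set. So the claim reduces the problem to a table look-up.

If $t$ has a nonzero value, Lemma~\ref{l:network}a) gives a potential of nonzero
value with $u_e\in t_e$. Then $A_\ell\leq\ell$ for all literals, and
\eqref{e:pattern} follows by de Morgan's law.

Conversely, assume \eqref{e:pattern}. Applied to clauses with one literal, it
gives $A_\ell\perp A_{\neg\ell}$. The span $U$ of all $u_e$ has dimension at most
$\rho(\cP)$. Hence $\IF^d$ has a subspace isometric to $U\oplus U$, in which $U$
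appears as $U\oplus0$. Let $M_\ell$ be the orthogonal complement of
$A_\ell+A_{\neg\ell}$ in $U$, and for real $\theta\neq0$ put
\[ \Lambda_\ell(\theta)=\{(a+w,\;b+\theta w):
   a\in A_\ell,\ b\in A_{\neg\ell},\ w\in M_\ell\}. \]
This subspace has dimension $\dim U$, and its orthogonal complement in
$U\oplus U$ is $\Lambda_{\neg\ell}(-1/\theta)$. For any literals $\ell,m$,
\begin{equation}\label{e:generic}
\Lambda_\ell(\theta)\cap\Lambda_m(\theta')\;\supseteq\;
(A_\ell\cap A_m)\oplus(A_{\neg\ell}\cap A_{\neg m}).
\end{equation}
The two components of a vector in $\Lambda_\ell(\theta)$ have scalar product
$\theta\|w\|^2$. So equality holds in \eqref{e:generic} whenever
$\theta>0>\theta'$. Equality says that a matrix depending polynomially on
$(\theta,\theta')$ attains its largest rank. It therefore holds outside the zero
set of a nonzero polynomial.

Choose generic numbers $\theta_x$, assign $\Lambda_x(\theta_x)$ to each variable
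$x$, and evaluate in $\Gr(U\oplus U)$. Then \eqref{e:generic} is an equality for
all literals of distinct variables. For a clause $C$ of $t_e$ with at least two
literals we get
\[ \neg C=\Big(\bigcap_{\ell\in C}A_{\neg\ell}\Big)\oplus
          \Big(\bigcap_{\ell\in C}A_{\ell}\Big), \]
so $u_e\in C$ by \eqref{e:pattern}. If $C=\ell$, then $u_e\in A_\ell\leq\ell$.
Thus $t\neq\Zero$ by Lemma~\ref{l:network}a). Evaluating the same assignment in
$\Gr(\IF^d)$ only enlarges the literals, and hence $t$.
\end{proof}

\subsection{Two Joins of Two CNFs in Dimension Three are in $\NP$}

\begin{proposition}\label{p:twopencils}
$\SAT_3(\Me2\Jo2\Me\infty\Jo\infty)$ is in $\NP$.
\end{proposition}
\begin{proof}
Let the input be $(t_1\vee t_1')\wedge(t_2\vee t_2')$. We have
$t_i\vee t_i'=\One$ iff there are vectors $c_i,w_i$ with
$\langle w_i,c_i\rangle\neq0$ such that each of $\IF c_i$ and $w_i^\perp$ lies in
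$t_i$ or in $t_i'$. Guess these alternatives. What remains are conditions
$V\leq C$, where $C$ is a clause and $V$ is one of the four subspaces
$\IF c_i,w_i^\perp$. After an isometry, $c_1$ and $c_2$ have first coordinate $0$.

Guess the dimension of every variable, and substitute the values $\Zero$ and
$\One$. Exchanging $x$ with $\neg x$ where necessary, all other variables are
points. Represent each by a nonzero vector $p$ whose first coordinate
$p_1\in\{0,1\}$ is guessed as well. A clause with nonzero value and without a
literal $\One$ has the same value as a subclause of one of the following kinds,
which we guess:
\begin{itemize}
\item $p\vee q\vee q'$ with $\det(p,q,q')\neq0$, or $p\vee\neg q$ with
$\langle p,q\rangle\neq0$, or $\neg p\vee\neg q$ with $p,q$ independent. The value
is $\One$, and only the inequation has to be imposed.
\item $p$, or $\neg p$, or $p\vee q$ with $p,q$ independent. Containing $c_i$ then
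means $p\in\IF c_i$, or $\langle c_i,p\rangle=0$, or $\det(p,q,c_i)=0$,
respectively. Containing $w_i^\perp$ is impossible, or means $p\in\IF w_i$, or
means $\langle w_i,p\rangle=\langle w_i,q\rangle=0$, respectively.
\end{itemize}
For fixed $c_i,w_i$, all these equations are affine-linear in the unknown
coordinates of the points. Indeed, for $c_i=(0,\alpha,\beta)$,
\[ \det(p,q,c_i)=p_1(q_2\beta-q_3\alpha)-q_1(p_2\beta-p_3\alpha). \]
Pass to real and imaginary parts, and express non-vanishing of vectors by sums of
squares. We are left to verify a statement
\[ \exists s\in\IR^{24}\ \exists y\in\IR^N:\quad A(s)y=b(s),\quad
   f_1(s,y)\neq0,\ \ldots,\ f_J(s,y)\neq0 \]
with integer polynomials of degree at most some constant $D$.

For a suitable $s$, guess the position of a nonsingular square submatrix of
$A(s)$ of maximal size, with determinant $\Delta(s)$. The coordinates of $y$
outside its columns parametrize the solutions of the linear system. In these
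coordinates $f_1\cdots f_J$ is a nonzero polynomial of degree at most $DJ$, so it
is nonzero at some point with entries in $\{0,\ldots,DJ\}$. Guess that point.
Cramer's rule gives the other coordinates as rational functions of $s$. As $s$
has a fixed number of entries, these functions can be computed in polynomial time
by interpolation. Substitute them everywhere, clear denominators, add
$\Delta(s)\neq0$, and apply Fact~\ref{f:real}a).
\end{proof}

\section{Recovering Arithmetic from Short Clauses}

We shall use the following translations throughout, each time with fresh
auxiliary variables.

\begin{lemma}\label{l:tools}
Let $x,y\in\Gr(\cH)$.
\begin{enumerate}
\item Finitely many subspaces of equal dimension have a common complement.
\item $x\wedge y=\Zero$ iff $\neg x\vee\neg y=\One$; and $x\leq y$ iff
$\neg x\vee(x\wedge y)=\One$.
\item $\dim x\leq\dim y$ iff there is $g$ with $\neg x\vee g=\One$ and
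$\neg g\vee y=\One$.
\item For vectors $u_i$, $i\in I$, we have $x\cap\spn\{u_i:i\in I\}=\Zero$ iff
there is $z$ with $u_i\in z$ and $u_i\in\neg x\vee\neg z$ for all $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Over an infinite field, finitely many proper subspaces do not cover the space.
Add a vector outside all of them to each, and repeat.

b) Use de Morgan's law for the first claim and count dimensions for the second.

c) The equations imply $\dim x\leq\dim g\leq\dim y$. Conversely, choose
$y'\leq y$ with $\dim y'=\dim x$, and let $g$ be a common complement of $\neg x$
and $\neg y'$.

d) Given $z$, a vector in the intersection lies in $x\wedge z$. So it is
orthogonal to all $u_i$, and hence to itself. Conversely, let $z$ be the span.
\end{proof}

\subsection{Orthogonality Systems}

\begin{definition}
An \textsf{orthogonality system} $\Gamma$ \textsf{of order} $m$ is a finite set of
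conditions of the forms $p\perp q$ and $p\wedge q=\Zero$ on variables, which
includes $a_i\perp a_j$ for $1\leq i<j\leq m$. An $n$-\textsf{realization} in a
space $W$ is a solution by $n$-dimensional subspaces of $W$.
\end{definition}

The next lemma puts von Neumann's coordinate ring into this form.

\begin{lemma}\label{l:ring}
Fix $m\geq3$. From a basic system $S$ one can compute in polynomial time
orthogonality systems $\Gamma_m(S)$ and $\Gamma_m^{\rm re}(S)$ of order $m$ with
the following properties.
\begin{enumerate}
\item If $\dim W=mn>0$, then $\Gamma_m(S)$ has an $n$-realization in $W$ iff $S$
is solvable in $\IF^{n\times n}$.
\item If $\dim W=m$, then $\Gamma_m^{\rm re}(S)$ has a $1$-realization in $W$ iff
$S$ is solvable in $\IF\cap\IR$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Require every variable introduced below to be orthogonal to $a_4,\ldots,a_m$,
that is, to lie in $V=a_1+a_2+a_3$. For $\{j,k\}=\{2,3\}$ introduce $a_{1j}$ with
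$a_{1j}\perp a_k$ and $a_{1j}\wedge a_1=a_{1j}\wedge a_j=\Zero$. This says that
$a_{1j}$ is the graph of an isomorphism $a_1\to a_j$. For matrices $X,Y,Z$ write
$[X,Y,Z]=\{(Xw,Yw,Zw):w\in\IF^n\}$. We may identify $V$ linearly with $(\IF^n)^3$
so that $a_1,a_2,a_3$ are the three summands, $a_{12}=[1,1,0]$, and
$a_{13}=[1,0,1]$.

For each unknown of $S$ take a variable $p$ with $p\perp a_3$ and
$p\wedge a_2=\Zero$. Its possible values are exactly the subspaces $[1,X,0]$. A
direct calculation gives
\begin{align*}
a_{23}:=[0,1,-1]&=(a_{12}+a_{13})\cap(a_2+a_3),\\
[1,0,Y]&=([1,Y,0]+a_{23})\cap(a_1+a_3),\\
[0,X,-1]&=([1,X,0]+a_{13})\cap(a_2+a_3),\\
[1,XY,0]&=([1,0,Y]+[0,X,-1])\cap(a_1+a_2),\\
[1,X,Y]&=([1,X,0]+a_3)\cap([1,0,Y]+a_2),\\
[1,X+Y,0]&=([1,X,Y]+a_{23})\cap(a_1+a_2).
\end{align*}
Every line has the form $E=(A+B)\cap(C+D)$, where both sums are direct and all
five subspaces have dimension $n$. Given $A,B,C,D$, the subspace $E$ is therefore
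characterized by the existence of $n$-dimensional $M,M'\leq V$ with
$M\perp A,B,E$ and $M'\perp C,D,E$. So sums and products are expressible, and the
equations of $S$ are imposed by identifying variables.

b) Now $n=1$. Write each unknown as the difference of two new ones. It suffices to
force each new unknown $X$ to be real and nonzero. Since $a_1\perp a_2$, the
points $[1,X,0]$ and $[1,X',0]$ are orthogonal iff $\overline XX'=\kappa$, where
$\kappa\neq0$ depends only on $a_1,a_2,a_{12}$. Add unknowns $J$ and $X'$ and
require
\[ a_{12}\perp[1,J,0],\qquad [1,X,0]\perp[1,X',0],\qquad XX'=J . \]
These say $J=\kappa=\overline XX'=XX'$, which can be met iff
$X=\overline X\neq0$.
\end{proof}

\subsection{Orthogonality by Projection from a Centre}

\begin{lemma}\label{l:project}
From an orthogonality system $\Gamma$ one can compute in polynomial time a list
$\Gamma^\circ$ of conditions with a parameter $c$. Some of its variables,
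including those of $\Gamma$, are called \textsf{ground} variables, and some others
\textsf{lifts}. The conditions are:
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3.5em]
\item $c\leq\neg p$ and $\dim p=\dim c$ for all ground $p$, and
$\dim\hat p\leq\dim c$ for all lifts $\hat p$;
\item $p\wedge q=\Zero$ for certain ground $p,q$;
\item $c\wedge y=\Zero$ for certain literals $y$;
\item $c\leq\hat p\vee y$ for certain lifts $\hat p$ and literals $y$.
\end{enumerate}
Let $c\in\Gr(\cH)$, $n=\dim c\geq1$, and $W=\neg c$. Every solution of
$\Gamma^\circ$ restricts to an $n$-realization of $\Gamma$ in $W$. If
$\dim W\geq3n$, every such realization extends to a solution.
\end{lemma}
\begin{proof}
Let $\pi$ be the orthogonal projection onto $W$. We first express $p\leq\pi y$,
for ground $p$ and a literal $y$ with $c\wedge y=\Zero$. Take a new lift $\hat p$
and require
\begin{equation}\label{e:lift}
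c\wedge\hat p=\Zero,\qquad c\leq\hat p\vee p,\qquad c\leq\hat p\vee y.
\end{equation}
As $\dim\hat p\leq n$, the two inclusions give $\hat p\vee p=c\vee p$ and
$\hat p\vee y=c\vee y$. Hence $\dim\hat p=n$ and $p=\pi\hat p\leq\pi y$.
Conversely, if $p\leq\pi y$, then $y\cap(c+p)$ has dimension $n$. Any common
complement $\hat p$ of this subspace, of $c$, and of $p$ within $c+p$ satisfies
\eqref{e:lift}.

Keep the conditions $p\wedge q=\Zero$ of $\Gamma$. For each condition $p\perp q$,
put $q_1=q$, take a new ground variable $q_2$ with $q_1\wedge q_2=\Zero$, and take
new variables $z_1,z_2$ with
\[ c\wedge z_i=c\wedge\neg z_i=\Zero,\qquad p,q_i\leq\pi z_i,\qquad
   q_1,q_2\leq\pi(\neg z_i)\qquad(i=1,2). \]

Assume these hold. The subspace $N_i=z_i\cap W$ is the orthogonal complement of
$\pi(\neg z_i)$ in $W$. So $N_i\perp q_1+q_2$ and
$\dim N_i=\dim W-\dim\neg z_i=\dim z_i-n$. As $N_i+q_i\leq\pi z_i$, counting
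dimensions gives $\pi z_i=N_i+q_i$. The orthogonal projection of $p$ to $q_1+q_2$
therefore lies in $q_i$. This holds for both $i$, so that projection is $\Zero$,
and $p\perp q$.

Conversely, let $p\perp q$ and $\dim W\geq3n$. Choose $q_2\leq W$ of dimension $n$
orthogonal to $p+q$. Let $G_i$ be the graph of an isomorphism $c\to q_i$, and put
$z_i=p+G_i$. The orthogonal complement $G_i'$ of $G_i$ in $c+q_i$ is again such a
graph, and $\neg z_i=G_i'+(W\wedge\neg p\wedge\neg q_i)$. Thus neither $z_i$ nor
$\neg z_i$ meets $c$ nontrivially, $\pi z_i=p+q_i$, and
$\pi(\neg z_i)=W\wedge\neg p$, as required.
\end{proof}

\subsection{One Real Unknown Suffices}

\begin{lemma}\label{l:onereal}
From a basic system $S$ one can compute in polynomial time a basic system $S'$
with a distinguished unknown $\tau$ such that:
\begin{enumerate}
\item if $S$ has a real solution, then $S'$ has a real solution with $0<\tau<1$;
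\item if $S'$ has a complex solution with $\tau$ in the real interval $(0,1)$,
then $S$ has a real solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Summing squares gives an integer polynomial $f(x_1,\ldots,x_n)\geq0$ of degree at
most four whose real zeros are the real solutions of $S$. Put
$h=\sum_{i=1}^nx_i^6$. We choose three integers $R,M,K$ in turn by
Fact~\ref{f:real}b). Each has the form $2^{2^j}$ with $j$ polynomially bounded.
By repeated squaring it has an existential definition of polynomial length, which
may be used in the next formula.

First apply the fact to $\exists x\,(f(x)=0$ and $h(x)\leq T)$. We obtain $R$ such
that, if $f$ has a real zero, it has one with $h\leq R$.

Next apply it to $\exists x\,(Tf(x)+h(x)\leq R)$ to obtain $M$, and put $g=Mf+h$.
If $f$ has no real zero, this formula fails for large $T$, because $\{h\leq R\}$
is compact. So $f$ has a real zero iff $\min g\leq R$. The minimum is attained,
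since $g\geq h$. Hence $f$ has a real zero iff the system
\begin{equation}\label{e:critical}
6x_i^5+M\,\partial_if=0\quad(1\leq i\leq n),\qquad x_0^2+g=R
\end{equation}
has a real solution. Since $\deg\partial_if\leq3$, the first $n$ equations reduce
every polynomial in $x_1,\ldots,x_n$ to one with all exponents below five. So they
define a finite-dimensional algebra, and the set $Z\subseteq\IC^{n+1}$ of
solutions of \eqref{e:critical} is finite.

Consequently only finitely many real $T$ admit distinct $x,x'\in Z$ with
$\sum_{i=0}^nT^i(x_i-x_i')=0$. In real and imaginary parts, this property of $T$
is existential and of polynomial length. We obtain $K$ such that
$\lambda(x)=\sum_{i=0}^nK^ix_i$ is injective on $Z$. Now $Z$ is closed under
conjugation. If $x\in Z$ and $\lambda(x)$ is real, then
$\lambda(\bar x)=\lambda(x)$, so $x$ is real.

Let $S'$ be the basic form of \eqref{e:critical}, the definitions of $R,M,K$, and
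\[ \tau(1-\tau)\,\lambda(x)=2\tau-1 . \]
Both claims follow, because $(2\tau-1)/(\tau(1-\tau))$ maps $(0,1)$ onto $\IR$.
\end{proof}

\subsection{Three Pencils in Dimension Three}

\begin{definition}
An $r$-\textsf{anchored system} is a finite set of conditions $u_i\in C$, where
$1\leq i\leq r$ and $C$ is a clause of at most two literals. It is
\textsf{solvable} in $\cH$ if some linearly independent $u_1,\ldots,u_r\in\cH$ and
some assignment in $\Gr(\cH)$ satisfy all conditions.
\end{definition}

\begin{proposition}\label{p:pencils}
Solvability of $3$-anchored systems in $\IF^3$ is $\ER$--hard.
\end{proposition}
\begin{proof}
The $u_i$ form a basis, so $C=\One$ is expressed by anchoring $C$ at all three.
Thus Lemma~\ref{l:tools}c) is available. Require $u_i\in c_i$ and
$\dim c_i\leq\dim\neg c_i$, which says $c_i=\IF u_i$. By comparing dimensions with
$c_1$ we can force any variable to be a point.

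\emph{Coordinates.} Require $\neg c_1\vee c_j=\One$ for $j=2,3$, that is,
$\langle u_1,u_j\rangle\neq0$. Rescaling the anchors affects no condition, so we
may assume $\|u_1\|=1$ and $\langle u_1,u_2\rangle=\langle u_1,u_3\rangle=-1$. By
the Cauchy-Schwarz inequality,
\[ \tau:=\|u_2\|^{-2}\in(0,1). \]
Every value in this interval occurs: take $u_1=e_1$,
$u_2=-e_1+\sqrt{1/\tau-1}\,e_2$, and $u_3=-e_1+e_3$. Write $(a,b)$ for the point
$\IF(u_1+au_2+bu_3)$. Then
\[ (a,b)\perp u_1\iff a+b=1,\qquad (a,0)\perp u_2\iff a=\tau . \]
Hence the points $o_1=(1,0)$, $o_2=(0,1)$, $o_3=(\tau,0)$ are characterized by
\[ u_1\in\neg o_1,\ \ u_1\in o_1\vee c_2;\qquad
   u_1\in\neg o_2,\ \ u_1\in o_2\vee c_3;\qquad
   u_2\in\neg o_3,\ \ u_1\in o_3\vee c_2 . \]

\emph{Relations.} Call a point \emph{regular} if it is $(a,b)$ with $ab\neq0$.
This means that it lies in no span of two anchors, which Lemma~\ref{l:tools}d)
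expresses. For regular $p=(a,b)$, the equations $a=1$, $b=1$, $a=\tau$, and
$a+b=1$ are expressed by $u_3\in p\vee o_1$, $u_2\in p\vee o_2$,
$u_3\in p\vee o_3$, and $u_1\in\neg p$, respectively. For regular $p,q$ consider
the condition that some regular $q'$ has $u_i\in p\vee q'$ and $u_i\in q'\vee q$.
For $i=3,2,1$ it says that $p$ and $q$ have the same $a$, the same $b$, and the
same slope $b/a$, respectively.

Represent $x\in\IF\setminus\{0\}$ by $(x,x)$. These are the regular points with
the same slope as $(1,1)$. From $(x,x)$ and $(y,y)$ we can define $(x,y)$. So
$x+y=1$ is expressible, and so is $xy=z$, which says that $(1,y)$ and $(x,z)$ have
equal slope. Finally, $x+y=z$ holds iff there are $x',y'$ with $x'z=x$, $y'z=y$,
and $x'+y'=1$. We can therefore express every basic system in nonzero unknowns,
with the constant $\tau$.

\emph{Removing zeros.} Given $S$, form $S'$ by Lemma~\ref{l:onereal}, and equate
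its distinguished unknown with our $\tau$. With a new unknown $\mu$, replace every
unknown $x$ by $X=x+\mu$. The equations take the forms
\[ X=1+\mu,\quad X=\tau+\mu,\quad X+Y=Z+\mu,\quad XY+\mu^2+\mu=\mu X+\mu Y+Z . \]
Name all subterms and express the resulting basic system. For a fixed real
solution of $S'$ with $0<\tau<1$, all subterms are positive once $\mu$ is large.
By Lemma~\ref{l:onereal}, the anchored system is thus solvable iff $S$ has a real
solution.
\end{proof}

\section{The Trichotomy for Strong Satisfiability}

\begin{theorem}\label{t:strong}
Let $d\geq2$ and let $\cQ$ be a type. Below, $k$ ranges over
$\{2,3,\ldots,\infty\}$.
\begin{enumerate}
\item $\SAT_d(\cQ)$ is in $\PT$ if $\cQ$ is flat, or $\Me\infty\Jo k$, or
$\Me\infty\Jo2\Me k$.
\item It is $\NP$--complete for all other types if $d=2$. It is also
$\NP$--complete if $d=3$ and $\cQ$ is $\Jo2\Me\infty\Jo k$ or
$\Me2\Jo2\Me\infty\Jo k$.
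\item In all remaining cases it is $\ER$--complete.
\end{enumerate}
\end{theorem}
The proof is completed in Subsection~\ref{ss:strongproof}, after the lower bounds.

\subsection{Joins of Two 2-CNFs}

\begin{definition}
A \textsf{split system} with \textsf{centre} $c$, a variable, is a finite set of
conditions of the forms $c\leq C$ and $\neg c\leq C$, where $C$ is a clause of at
most two literals. A \textsf{mixed term} is a meet of clauses of at most three
literals and of terms $\ell_1\vee(\ell_2\wedge\ell_3)$ with literals $\ell_i$.
\end{definition}
A split system expresses $C=\One$ by imposing both forms. By Lemma~\ref{l:tools}
it can thus compare dimensions and require $x\wedge y=\Zero$. Mixed terms can in
addition express $x\leq y$, and hence $x\perp y$.

\begin{lemma}\label{l:split}
\begin{enumerate}
\item Every split system is equivalent to an equation $t=\One$ with $t$ of type
$\Jo2\Me\infty\Jo2$ and of linear size.
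\item For each $k\geq2$ there is a split system $D_k$ that implies
$\dim\cH\leq k\dim c$, and is solvable for every $c$ with $\dim\cH=k\dim c$.
\item In dimensions two and three, a split system can express that its centre is
a point.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $t_1$ and $t_2$ be the meets of the clauses required to contain $c$ and
$\neg c$, respectively. Counting dimensions,
$(c\wedge t_1)\vee(\neg c\wedge t_2)=\One$ iff $c\leq t_1$ and $\neg c\leq t_2$.

b) Put $z_0=c$ and require
\[ \dim y_i\leq\dim z_{i-1},\quad \neg c\leq y_i\vee\neg z_i\quad(1\leq i<k),
   \qquad z_{k-1}=\One . \]
The middle condition gives $\dim z_i\leq\dim y_i+\dim c$, and the bound follows.
If $\dim\cH=k\dim c$, choose $y_i\leq\neg c$ of dimension $i\dim c$, and
$z_i=y_i\vee c$.

c) Combine $D_d$ with $\dim c\leq\dim\neg c$.
\end{proof}

\begin{proposition}\label{p:uniform}
From an orthogonality system $\Gamma$ of order $m\geq3$ one can compute in
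polynomial time a term $t$ of type $\Jo2\Me\infty\Jo2$ and a mixed term $t'$ such
that, for every $\cH$:
\begin{enumerate}
\item $t$ is strongly satisfiable in $\cH$ iff $\dim\cH=(m+1)n$ for some $n$ and
$\Gamma$ has an $n$-realization in some subspace of dimension $mn$;
\item $t'$ is strongly satisfiable in $\cH$ iff $\dim\cH=mn$ for some $n$ and
$\Gamma$ has an $n$-realization in $\cH$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Conditions (P1) to (P4) of Lemma~\ref{l:project} translate into a split system
with centre $c$. Add $D_{m+1}$ and apply Lemma~\ref{l:split}a). In a solution put
$n=\dim c$. Then $\dim\cH\leq(m+1)n$, so $n\geq1$, and $\Gamma$ has an
$n$-realization in $\neg c$. Since $a_1,\ldots,a_m$ are pairwise orthogonal,
$\dim\neg c=mn$. Conversely, let $c$ be the orthogonal complement of the given
subspace, and use Lemmas~\ref{l:project} and~\ref{l:split}b).

b) Express $\Gamma$ by Lemma~\ref{l:tools}b), and require its variables to have a
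common dimension $n$ by Lemma~\ref{l:tools}c). Then $mn\leq\dim\cH$. Put $y_1=a_1$
and add the clauses $y_i\vee a_{i+1}\vee\neg y_{i+1}$ for $1\leq i<m$, and $y_m$.
They force $\dim y_{i+1}\leq\dim y_i+n$, hence $\dim\cH\leq mn$. If $\dim\cH=mn$,
they are satisfied by $y_i=a_1+\cdots+a_i$.
\end{proof}

\subsection{Dimensions Two and Three}

\begin{proposition}\label{p:nphard}
Solvability of split systems is $\NP$--hard in $\IF^2$ and in $\IF^3$, even for
systems that force the centre to be a point. Strong satisfiability of mixed terms
is $\NP$--hard in $\IF^2$.
\end{proposition}
\begin{proof}
Write an instance of \textsf{3SAT} with constraints ``$\alpha'$ is the negation of
$\alpha$'' and ``$\gamma$ implies $\alpha$ or $\beta$''. Force $c$ to be a point:
by Lemma~\ref{l:split}c), or for mixed terms by $\dim c=\dim\neg c$. Require
$\neg c\leq\neg\alpha$ for every Boolean variable, so that
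$\alpha\in\{\Zero,c\}$. Negation is expressed by $\alpha\wedge\alpha'=\Zero$ and
$c\leq\alpha\vee\alpha'$. In a mixed term the latter is the clause
$\neg c\vee\alpha\vee\alpha'$, and the implication is the clause
$\neg\gamma\vee\alpha\vee\beta$.

In a split system, express the implication with new variables $y,z$ by
\[ c\leq\alpha\vee y,\qquad \neg c\leq z\vee y,\qquad
   \dim z\leq\dim\beta,\qquad \dim\gamma\leq\dim\neg y . \]
If $\alpha=\beta=\Zero$, these force $y=\One$ and $\gamma=\Zero$. Conversely, take
$(y,z)=(\One,\Zero)$ if $\gamma=\Zero$, and $(y,z)=(\neg c,\Zero)$ if $\alpha=c$.
If $\beta=c$, take any point $z\leq\neg c$ and $y=\neg z$.
\end{proof}

\begin{proposition}\label{p:three}
$\SAT_3(\cQ)$ is $\ER$--hard for each of the types
\[ \Jo3\Me\infty\Jo2,\qquad \Me3\Jo2\Me\infty\Jo2,\qquad \Jo2\Me\infty\Jo2\Me2 . \]
\end{proposition}
\begin{proof}
Take the system from the proof of Proposition~\ref{p:pencils}, and let $t_i$ be
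the meet of the clauses anchored at $u_i$. A solution makes
$t_1\vee t_2\vee t_3=\One$. Conversely, if this join is $\One$, then so is every
clause common to all three $t_i$. Hence $\dim t_i\leq\dim c_i\leq1$. So the $t_i$
are spanned by the vectors of a basis, and these solve the system.

For the second type, take the meet of the terms of three split systems, with
centres $c_1,c_2,c_3$. The $i$-th requires that $c_i$ is a point and
$c_i\leq t_i$. Independence of the centres is expressed, with a new variable $y$,
by distributing $c_1\wedge c_2=\Zero$, $c_1\leq y$, $c_2\leq y$, and
$y\wedge c_3=\Zero$ over the three systems.

For the third type, force the centre and all variables of $\Gamma_3^{\rm re}(S)$
to be points. Insert the terms that express $\Gamma_3^{\rm re}(S)$ by
Lemma~\ref{l:tools}b) into both meets in the proof of Lemma~\ref{l:split}a), and
apply Lemma~\ref{l:ring}b).
\end{proof}

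\subsection{Proof of Theorem~\ref{t:strong}}\label{ss:strongproof}

All upper bounds follow from Fact~\ref{f:HZ} and Propositions~\ref{p:flat},
\ref{p:binary}, and~\ref{p:twopencils}. For hardness, let $\cQ$ be a type not
listed in a). Write $\cQ=\cP\Me\infty\Jo k\cR$, displaying the first occurrence of
$\Me\infty$.

Suppose $\cP$ is empty. Then $\cR$ is nonempty, and either $k\geq3$ or $\cR$ has
at least two symbols. In both cases every mixed term can be written with type
$\cQ$. For $d=2$ apply Proposition~\ref{p:nphard}. For $d\geq3$ apply
Proposition~\ref{p:uniform}b) to $\Gamma_d^{\rm re}(S)$, and then
Lemma~\ref{l:ring}b).

Suppose $\cP$ is nonempty. Then $\cQ$ contains $\Jo2\Me\infty\Jo2$.
Proposition~\ref{p:nphard} gives $\NP$--hardness for $d\leq3$, and
Proposition~\ref{p:uniform}a), applied to $\Gamma_{d-1}^{\rm re}(S)$, gives
$\ER$--hardness for $d\geq4$. Finally let $d=3$, with $\cQ$ not one of the two
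exceptions in b). If $\cR$ is nonempty, then $\cQ$ contains
$\Jo2\Me\infty\Jo2\Me2$. Otherwise $\cP$ ends in a join and is neither $\Jo2$ nor
$\Me2\Jo2$, so it contains $\Jo3$ or $\Me3\Jo2$. In each case
Proposition~\ref{p:three} applies.\qed

\section{The Trichotomy for Weak Satisfiability}

A join is weakly satisfiable iff one of its arguments is. A leading join of a type
therefore has no effect on the classification, and may be deleted.

\begin{theorem}\label{t:weak}
Let $d\geq2$, and let $\cQ$ be a type that does not begin with a join.
\begin{enumerate}
\item $\sat_d(\cQ)$ is in $\PT$ if $\cQ$ is flat. It is also in $\PT$ if
$\cQ=\cP\Me\infty\Jo k$, where $\Me\infty$ does not occur in $\cP$ and
$d\geq2\rho(\cP)$.
\item In all other cases it is $\NP$--complete if $d=2$, and $\ER$--complete if
$d\geq3$.
\end{enumerate}
\end{theorem}

\begin{example}\label{x:threshold}
For finite $a,b\geq2$ we have $\rho(\Me a\Jo b)=1+a(b-1)$. So
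$\sat_d(\Me a\Jo b\Me\infty\Jo k)$ is $\ER$--complete for $3\leq d\leq2a(b-1)+1$,
and in $\PT$ for all larger $d$.
\end{example}

\subsection{Binary Joins of Binary Meets are Hard}

A weakly satisfying assignment provides only one witness vector, so
Lemma~\ref{l:tools}c) is not available. Dimensions are controlled by the following
count instead.

\begin{lemma}\label{l:cube}
Let $x_I\in\Gr(\IF^d)$ be indexed by the subsets $I$ of $\{1,\ldots,d\}$. Suppose
that complementary sets receive orthocomplementary subspaces, and that
$x_I\wedge x_J\neq\Zero$ whenever $I\cap J\neq\emptyset$. Then every $x_{\{i\}}$
is a point.
\end{lemma}
\begin{proof}
Let $\xi_I$ be the exterior product of a basis of $x_I$. It is a nonzero element
of degree $\dim x_I$ in the exterior algebra of $\IF^d$. If $I\not\subseteq J$,
then $x_I$ contains a nonzero vector orthogonal to $x_J$. If moreover the
dimensions agree, the matrix of scalar products between the two bases is
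singular, and its determinant is $\langle\xi_I,\xi_J\rangle$. So the $\xi_I$ of
degree $j$ are pairwise orthogonal, and there are at most $\binom dj$ of them.
There are $2^d$ sets in all, so equality holds for every $j$.

In particular one $x_I$ is $\Zero$, and this can only be $x_\emptyset$. Exactly $d$
of them are points. If $|I|\geq2$, choose $J$ such that both $J$ and its complement
meet $I$. Then $x_I$ meets both $x_J$ and $\neg x_J$ nontrivially, so it is not a
point. Hence the points are the $x_{\{i\}}$.
\end{proof}

\begin{proposition}\label{p:weakbinary}
$\sat_d(\Me\infty\Jo2\Me2)$ is $\NP$--hard for $d=2$ and $\ER$--hard for $d\geq3$.
\end{proposition}
\begin{proof}
Let $d=2$. In a \textsf{3SAT} instance replace each clause
$\ell_1\vee\ell_2\vee\ell_3$, using new variables $w,p$, by
\[ \big(\ell_1\vee(w\wedge p)\big)\wedge\big(\ell_2\vee(w\wedge\neg p)\big)
   \wedge(\ell_3\vee\neg w). \]
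Suppose $v\neq0$ lies in the value of the resulting term. One of the three
pairwise orthogonal subspaces $w\wedge p$, $w\wedge\neg p$, $\neg w$ is $\Zero$,
so $v\in\ell_i$ for some $i$. The literals containing $v$ are consistent, and
making them true satisfies the instance. Conversely, fix $v\neq0$, assign $\IF v$
to the true literals, and let $p$ be a point other than $\IF v$ and $v^\perp$.
Take $w=\neg p$, $p$, or $\One$ according as $\ell_1$, $\ell_2$, or $\ell_3$ is
true. Then the value contains $v$.

Let $d\geq3$ and $\Gamma=\Gamma_d^{\rm re}(S)$. For each variable $p$ of $\Gamma$
introduce literals $x_I$ as in Lemma~\ref{l:cube}, with $x_{\{1\}}=p$ and with
opposite literals for complementary sets. Let $E$ consist of the pairs
$(x_I,x_J)$ with $I\cap J\neq\emptyset$ from each of these families, and of the
pairs $(p,\neg q)$ with $p\perp q$ in $\Gamma$. With a new variable $h$ put
\[ t\;=\;h\;\wedge\bigwedge_{(\ell,\ell')\in E}\big(\neg h\vee(\ell\wedge\ell')\big)
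   \;\wedge\bigwedge_{(p\wedge q=\Zero)\in\Gamma}(\neg p\vee\neg q). \]
Suppose $0\neq v\in t$. Since $v\perp\neg h$, no meet $\ell\wedge\ell'$ from $E$ is
orthogonal to $v$. In particular these meets are nonzero. By Lemma~\ref{l:cube}
each $p$ is a point, and $p\not\perp v$ because $(p,p)\in E$. Now
$p\wedge\neg q\neq\Zero$ gives $p\perp q$, and $v\in\neg p\vee\neg q$ gives
$p\neq q$. So $\Gamma$ has a $1$-realization.

Conversely, given a $1$-realization, extend a vector spanning each $p$ to an
orthogonal basis, and let the $x_I$ be its coordinate subspaces. Choose a point
$h$ orthogonal to none of the finitely many nonzero meets from $E$. Then $t=h$.
Lemma~\ref{l:ring}b) completes the proof.
\end{proof}

\subsection{More than $d/2$ Anchors are Hard}

Put $r(2)=2$, $r(3)=3$, and $r(d)=\lfloor d/2\rfloor+1$ for $d\geq4$.

\begin{proposition}\label{p:anchors}
Solvability of $r(d)$-anchored systems in $\IF^d$ is $\NP$--hard for $d=2$ and
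$\ER$--hard for $d\geq3$.
\end{proposition}
\begin{proof}
For $d=2$, the conditions $u_1\in c$ and $u_2\in\neg c$ give $c=\IF u_1$ and
$\neg c=\IF u_2$. So the split systems of Proposition~\ref{p:nphard} translate
directly. The case $d=3$ is Proposition~\ref{p:pencils}.

Let $d\geq4$, $r=r(d)\geq3$, and $s=d-r$, so that $s\in\{r-1,r-2\}$. Require
$u_i\in c_i$ and $u_j\in\neg c_i$ for $j\neq i$. This makes the anchors pairwise
orthogonal. Write $U_j=\spn\{u_1,\ldots,u_j\}$.

\emph{Bounding dimensions.} We have $\dim x\leq s$ iff some $g$ satisfies
\[ g\cap U_r=\Zero,\qquad \neg g\cap U_s=\Zero,\qquad U_r\leq\neg x\vee g . \]
Indeed, the first two conditions give $\dim g=s$ and $g+U_r=\One$, so the third
gives $\neg x\vee g=\One$. Conversely, take for $g$ a common complement of $U_r$,
of $\neg U_s$, and of an $r$-dimensional subspace of $\neg x$. By
Lemma~\ref{l:tools}d), an anchored system can therefore express $\dim x\leq s$.

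\emph{Passing to a subspace.} Let $B=\spn\{u_3,\ldots,u_{s+1}\}$, of dimension
$s-1$. Then $\cH_0=\neg B$ has dimension $r+1$ and contains $u_1,u_2$. We express
the list $\Gamma^\circ$ of Lemma~\ref{l:project} in $\cH_0$, for
$\Gamma=\Gamma_r^{\rm re}(S)$ and $c=\IF u_1$.

Require each variable $x$ of $\Gamma^\circ$ to contain $B$, and let it stand for
$x_0=x\cap\cH_0$. Then $x=B+x_0$, while $\neg x$ is the orthogonal complement of
$x_0$ in $\cH_0$. So for $i=1,2$ and a clause $C$ in these variables, $u_i\in C$
means the same in $\IF^d$ as in $\cH_0$. This gives the inclusions in (P1) and
(P4). Condition (P3) says $u_1\notin y$ and is given by Lemma~\ref{l:tools}d).
Also $\dim x_0\leq1$ iff $\dim x\leq s$.

It remains to make the ground variables nonzero and to express (P2). For each
ground $p$ require $u_2\in p\vee\neg c_2$. This forces $p_0\not\perp u_2$, so
$p_0$ is a point. For each pair in (P2) require $u_2\in\neg p\vee\neg q$. For
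points $p_0,q_0$ not orthogonal to $u_2$, this holds iff $p_0\neq q_0$.

A solution of the anchored system thus yields a $1$-realization of $\Gamma$ in the
$r$-dimensional space $W=\cH_0\cap u_1^\perp$, and so a real solution of $S$.
Conversely, let $S$ have a real solution. Choose an orthogonal decomposition
$\IF^d=B\oplus\IF u_1\oplus W$ with these dimensions, and solve $\Gamma^\circ$ in
$\IF u_1\oplus W$. Then choose $u_2\in W$ orthogonal to no ground point, and an
orthogonal basis $u_3,\ldots,u_{s+1}$ of $B$. If $r=s+2$, choose $0\neq u_r\in W$
orthogonal to $u_2$. With $c_i=\IF u_i$, all conditions can be met.
\end{proof}

\begin{lemma}\label{l:force}
Let $\cP$ begin with a meet and end with a join, with no occurrence of
$\Me\infty$. For every integer $r$ with $2\leq r\leq\rho(\cP)$, solvability of
$r$-anchored systems in $\IF^d$ reduces in polynomial time to
$\sat_d(\cP\Me\infty\Jo2)$.
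\end{lemma}
\begin{proof}
Fix a skeleton $\sigma$ of rank $r$ as in Lemma~\ref{l:network}c), and a spanning
tree of its network, ignoring directions. By Lemma~\ref{l:network}a),
substituting 2-CNFs into $\sigma$ lets us ask for a potential of nonzero value
subject to any conditions $u_e\in C$ with clauses of at most two literals. Place
the given system on the $r$ edges of the tree. In addition, take a new variable
$x_f$ for each edge $f$. Using Lemma~\ref{l:tools}d), require for every forest $F$
and every $f\in F$ that
\begin{equation}\label{e:forest}
u_f\in x_f,\qquad x_f\cap\spn\{u_e:e\in F\setminus\{f\}\}=\Zero .
\end{equation}
These are constantly many conditions.

Independent vectors on the tree extend to a potential whose $r+1$ values at the
vertices are affinely independent. Its value is nonzero and every forest carries
independent vectors, so \eqref{e:forest} holds with $x_f=\IF u_f$.

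Conversely, consider a potential of nonzero value satisfying \eqref{e:forest}. Let
$e,f$ be edges in different arguments of the outer meet. Each lies on a path from
source to sink within its argument, and the two paths form a cycle. If $u_e=0$,
then $u_f$ lies in the span of the vectors on the remaining edges of that cycle.
Applying \eqref{e:forest} to the cycle without $e$ gives $u_f=0$. As the outer
meet has at least two arguments, one vanishing edge vector would make all of them
vanish. Hence none does, and by \eqref{e:forest} the vectors on the tree are
independent.
\end{proof}

\subsection{Proof of Theorem~\ref{t:weak}}

The upper bounds are Fact~\ref{f:HZ}a) and Propositions~\ref{p:flat}
and~\ref{p:dilation}. Let $\cQ$ and $d$ not be covered by a), and write
$\cQ=\cP\Me\infty\Jo k\cR$, displaying the first occurrence of $\Me\infty$. If
$\cR$ is nonempty, apply Proposition~\ref{p:weakbinary}. Otherwise
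$d<2\rho(\cP)$, so $\cP$ is nonempty. It begins with a meet and ends with a join,
whence $\rho(\cP)\geq3$. Together these inequalities give $r(d)\leq\rho(\cP)$. Now
apply Proposition~\ref{p:anchors} and Lemma~\ref{l:force}.\qed

\section{Other Ground Fields and Indefinite Dimension}

Lemmas~\ref{l:tools}, \ref{l:ring}, \ref{l:project}, \ref{l:split} and
Proposition~\ref{p:uniform} never normalize a vector. They use only that the field
is infinite and that no nonzero vector is orthogonal to itself. In this section,
$\IF$ may therefore be any subfield of $\IC$ closed under conjugation.

\begin{corollary}\label{c:fields}
Fix an $\IF$-vector space $\cH$ with a scalar product, of finite dimension $d$.
Solvability of basic systems in $\IF\cap\IR$ reduces in polynomial time to strong
satisfiability in $\cH$ of terms of type $\Jo2\Me\infty\Jo2$ if $d\geq4$, and of
type $\Me\infty\Jo3\Me2$ if $d\geq3$.
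\end{corollary}
\begin{proof}
Apply Proposition~\ref{p:uniform} to $\Gamma^{\rm re}_{d-1}(S)$ and
$\Gamma^{\rm re}_d(S)$, respectively.
\end{proof}
In particular, this lower bound does not need the orthogonal basis of vectors of
equal length that is assumed in the arXiv version of \cite{HZ}.

For unrestricted terms the next result is due to \textsc{Herrmann},
\textsc{Tsukamoto}, and \textsc{Ziegler} \cite{HTZ}. Like theirs, our proof starts
from the theorem of \textsc{Bridson} and \textsc{Wilton} \cite{BW} that no
algorithm decides whether a finitely presented group has a nontrivial finite
quotient.

\begin{corollary}\label{c:indef}
It is undecidable whether a join of two 2-CNFs is strongly satisfiable in $\IF^d$
for some $d\geq1$. The same holds for terms of type $\Me\infty\Jo3\Me2$.
\end{corollary}
\begin{proof}
Given a group presentation, take unknowns $X_i,X_i',Y_i$ for each generator. Let
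$S$ be the basic form of the defining relations together with $X_iX_i'=1$ and
$\sum_i(X_i-1)Y_i=1$. A solution in $\IF^{n\times n}$, $n\geq1$, gives a
nontrivial finitely generated linear quotient of the group. Such a group is
residually finite by Malcev's theorem, so there is a nontrivial finite quotient.
Conversely, a nontrivial finite quotient has a nontrivial irreducible
representation over $\IF$. There the sum of the ranges of the $X_i-1$ is nonzero
and invariant, hence the whole space, and so the $Y_i$ exist. Now apply
Proposition~\ref{p:uniform} to $\Gamma_3(S)$, and use Lemma~\ref{l:ring}a).
\end{proof}

The two trichotomies are proved for $\IR$ and $\IC$. Their three-dimensional case
uses Lemma~\ref{l:onereal}, whose proof relies on the existence of a minimum and
does not carry over to arbitrary subfields.

\begin{question}
Does solvability of basic systems over $\IQ$ reduce in polynomial time to strong
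satisfiability of joins of three 2-CNFs in $\IQ(i)^3$?
\end{question}

\end{document}
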